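\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\setlist[enumerate]{label=\textup{(\roman*)}}

\newcommand{\prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\hw}{\widehat{w}}

\begin{document}

\title{The distribution of the maximum vertex degree\\ in random dissections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine both tails of the maximum vertex degree in a uniformly random dissection of an $n$-gon, up to a factor $1+o(1)$, over the whole range of degrees. This gives the optimal form of a concentration inequality of Rivera-Lopez and Rizzolo. It also gives the limit law, with an error of exact order $(\log n)^2/n$ in total variation. The limit law extends to dissections with arbitrary prescribed face degrees. The proofs use a local rearrangement of dual trees, the Lov\'asz local lemma and the saddle point method.
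\end{abstract}

\section{Introduction}

In this paper we find the distribution of $\Delta_n$, the largest vertex degree in a random dissection of an $n$-gon. For uniform dissections, bounds on $\Delta_n$ were given by Bernasconi, Panagiotou and Steger \cite{BPS} and refined by Curien and Kortchemski \cite{CK}. Put $b=1+\sqrt2$ and $\lambda_n=\log_b n+\log_b\log_b n$. Settling a conjecture from \cite{CK}, Rivera-Lopez and Rizzolo \cite{RR} proved that
\begin{equation}\label{eq:RR}
\prob(|\Delta_n-\lambda_n|\ge\Omega_n)=O\big((\log n)^{-1}+b^{-\Omega_n}\big)
\end{equation}
whenever $\Omega_n\to\infty$. To our knowledge this is the strongest result to date. It shows that $\Delta_n-\lambda_n$ is tight, but it identifies neither the law of the fluctuations nor the size of either tail.

Let $\mu_{n,k}$ be the expected number of vertices of degree greater than $k$ in a uniform dissection, and let $p_k=(1+\sqrt2\,k)b^{-k}$. Lemma \ref{lem:moments} gives an exact formula for $\mu_{n,k}$ and shows that $\mu_{n,k}\sim np_k$ when $k=o(\sqrt n)$. Unless we say otherwise, the positive constants $c,C$ and those implied by $O$ and $\asymp$ are absolute. Our main result is the following.

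\begin{theorem}\label{thm:uniform}
For a uniformly random dissection of an $n$-gon, the following statements hold:
\begin{enumerate}
\item for all $n\ge3$ and $k\ge2$,
$$-\log\prob(\Delta_n\le k)=\mu_{n,k}\big(1+O(k^3b^{-k}+n^{-1})\big),$$
\item there are positive numbers $c_k\to1$ and $\gamma_k=p_k(1+O(k^3b^{-k}))$ such that, uniformly in $k\ge3$,
$$\prob(\Delta_n\le k)=c_ke^{-\gamma_kn}\big(1+O(n^{-1})\big).$$
\end{enumerate}
\end{theorem}

Part (i) implies that $\prob(\Delta_n>k)\sim1-e^{-\mu_{n,k}}$ uniformly for $2\le k\le n-2$, and part (ii) gives the other tail with the same precision. We do not have closed forms for $c_k$ and $\gamma_k$.

To state the limit law, let $0<q\le1/2$ and let $\Delta_n^*(q)$ be the maximum of $n$ independent variables, each taking the value $k\ge2$ with probability $(k-1)(1-q)^2q^{k-2}$. For $q=1/b$, these probabilities form the limiting degree distribution of a single vertex \cite[Proposition 3.6]{CK}.

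\begin{cor}\label{cor:uniform}
For a uniformly random dissection and large $n$, the following estimates hold:
\begin{enumerate}
\item $\prob(|\Delta_n-\lambda_n|\ge\Omega)\asymp(1+\Omega/\log n)\,b^{-\Omega}$ for $0\le\Omega\le\sqrt n$, and the upper bound holds for all $\Omega\ge0$,
\item $-\log\prob(\Delta_n\le\lambda_n-\Omega)\asymp(1-\Omega/\lambda_n)\,b^{\Omega}$ for $0\le\Omega\le\lambda_n-2$,
\item $\dtv(\Delta_n,\Delta^*_n(1/b))\asymp(\log n)^2/n$, and in particular
$$\sup_{k\in\mathbb Z}\Big|\prob(\Delta_n\le k)-\exp\big(-\sqrt2\,b^{\lambda_n-k}\big)\Big|\longrightarrow0.$$
\end{enumerate}
\end{cor}

Part (i) is the optimal form of \eqref{eq:RR}. We deduce Theorem \ref{thm:uniform}(i) from a result in which the face degrees are prescribed. No condition is placed on them, and only the number of faces enters the answer.

\begin{theorem}\label{thm:profile}
There is an absolute constant $\eps_0>0$ with the following property. Choose a dissection of an $n$-gon uniformly among those with a given multiset of face degrees. Let $f\ge2$ be the number of faces, $q=f/(n+f-2)$, and $m_k(f)$ the expected number of vertices of degree greater than $k$, which is given by \eqref{eq:m}. Then
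\begin{enumerate}
\item $-\log\prob(\Delta_n\le k)=m_k(f)\big(1+O(k^3q^{k-2}+n^{-1})\big)$ for all $k\ge2$ with $k^3q^{k-2}\le\eps_0$,
\item $\dtv(\Delta_n,\Delta_n^*(q))=O\big((\log f)^2/f\big)$.
\end{enumerate}
\end{theorem}

Since $q\le1/2$, part (i) covers every $k$ above an absolute constant. Some restriction is needed, because a triangulation with $n\ge7$ has average degree greater than $3$. Theorem \ref{thm:profile} also applies to the Boltzmann dissections of Kortchemski \cite{K}, including those with weights in the domain of attraction of a stable law of index in $(1,2]$.

\begin{cor}\label{cor:boltzmann}
Let $\pi$ be a probability distribution on $\{0,2,3,\dots\}$ with mean $1$ and $\sum_{j\ge2}\pi_j\,j\log j<\infty$. Choose a dissection of an $n$-gon with probability proportional to the product of $\pi_{d-1}$ over its face degrees $d$. Then $\dtv(\Delta_n,\Delta_n^*(1-\pi_0))\to0$ as $n\to\infty$ through the values for which the model is defined.
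\end{cor}

The closest earlier limit theorem is that of Gao and Wormald \cite{GW}, who showed that the maximum degree of a uniform triangulation is asymptotically distributed as $\Delta_n^*(1/2)$. This corresponds to the case $f=n-2$ of Theorem \ref{thm:profile}(ii). Both \cite{GW} and \cite{RR} extract moments from multivariate generating functions. We share with \cite{DFHNS,CK,RR} the description of vertex degrees as distances between consecutive leaves of the dual tree, but we then use the lopsided local lemma of Erd\H os and Spencer \cite{ES}. The idea of pairing that lemma with a matching upper bound is due to Lu and Sz\'ekely \cite{LS}, who treated random matchings. Its lower bound was applied to spanning trees of complete graphs in \cite{LMS}, and other Poisson approximations for trees with prescribed degrees appear in \cite{BHJ}. Our main tool is a map that forces an edge into a random plane tree by moving at most three nodes. For Theorem \ref{thm:uniform}(ii) we use inclusion--exclusion in the style of Goulden and Jackson \cite{GJ} to follow a singularity as $k$ varies. See \cite{HSW} for the latter strategy applied to another extremal parameter.

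In Section 2, we reduce all of these results to Theorem \ref{thm:profile}(i) and two enumerative lemmas. In Section 3, we describe dual trees and the rearrangement map. In Section 4, we prove Theorem \ref{thm:profile}(i). In Section 5, we derive equations for the relevant generating functions, and in Section 6 we use them to complete the proofs of the two lemmas.

\section{Dissections}

This section derives the main results from estimates that are proved later. We first fix some terminology.

\begin{defn}
A \emph{dissection} of the convex polygon with vertices $v_1,\dots,v_n$ consists of its sides and a set of non-crossing diagonals. Both are called \emph{edges}, and both count towards the degree of a vertex. The \emph{root side} is $v_nv_1$. The \emph{profile} of a dissection is the sequence $(f_d)_{d\ge3}$, where $f_d$ is the number of inner faces with $d$ edges.
\end{defn}

Given a profile, we write $f=\sum f_d$, $M=n+f-2$ and $q=f/M$. Since $\sum(d-2)f_d=n-2$, we have $f\le n-2$ and $q\le1/2$. The number of dissections with this profile is
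\begin{equation}\label{eq:count}
\frac{M!}{(n-1)!\,\prod_d f_d!},
\end{equation}
a classical formula that we recover in Section 3. We write $F_n$ for the number of faces of a random dissection, and $(x)_j=x(x-1)\cdots(x-j+1)$.

\begin{lemma}\label{lem:moments}
Let $k\ge2$. The following statements hold:
\begin{enumerate}
\item for any profile with $f$ faces, $m_k(f)=0$ if $k>f$, and otherwise
\begin{equation}\label{eq:m}
m_k(f)=n\,\frac{(f-1)_{k-1}}{(M)_{k-1}}\Big(1+\frac{(k-1)(n-1)}{M-k+1}\Big),
\end{equation}
\item with $a_{n,j}=j\,[t^{n-2-j}]\big(\frac{1+t}{1-t}\big)^{n-2}$, we have
$$\mu_{n,k}=n\,\frac{\sum_{j\ge k}a_{n,j}}{\sum_{j\ge1}a_{n,j}}
=np_k\Big(1-\frac{k^2}{2\sqrt2\,n}+O\Big(\frac kn+\frac{k^4}{n^2}\Big)\Big),$$
and moreover $\mu_{n,k}=O(np_k)$ always, and $\mu_{n,k}\asymp np_k$ for $k\le2\sqrt n$ and large $n$,
\item for a uniform dissection, $\prob(|F_n-n/\sqrt2|\ge t)\le Ce^{-ct^2/n}$ for all $t\ge0$.
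\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:bounded}
For $3\le k\le\infty$, let $D_n^k$ be the number of dissections of an $n$-gon with all degrees at most $k$. There are $\alpha_k,\rho_k>0$ with $\alpha_k\to\alpha_\infty$ such that, uniformly in $k$,
$$D^k_n=\alpha_k\,n^{-3/2}\rho_k^{-n}\big(1+O(n^{-1})\big).$$
\end{lemma}

Each of the variables defining $\Delta^*_n(q)$ exceeds $k$ with probability
$$p_k(q)=\big(1+(k-1)(1-q)\big)q^{k-1}\asymp kq^{k-1},$$
and $p_k(1/b)=p_k$. Writing $\nu_k=np_k(q)$, we have for $k\ge2$
\begin{equation}\label{eq:nu}
q\le\frac{\nu_{k+1}}{\nu_k}\le\frac34,\qquad
\nu_k\le-\log\prob(\Delta_n^*(q)\le k)\le\nu_k\big(1+Cp_k(q)\big).
\end{equation}
When $q=f/M$, formula \eqref{eq:m} gives
\begin{equation}\label{eq:mnu}
m_k(f)\le nkq^{k-1},\qquad m_k(f)=\nu_k\big(1+O(k^2/f)\big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:profile}(ii)]
We may assume that $f$ is large. The distance is at most
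$$\sum_{k\ge2}\big|\prob(\Delta_n\le k)-\prob(\Delta_n^*(q)\le k)\big|.$$
Put $K=3\log_2f$. A term with $k>K$ is $O(\nu_k)=O(fk2^{-k})$ by Markov's inequality, so these terms contribute $O(1/f)$.

Let $\eps_1\le\eps_0$ be a small constant, and consider $k\le K$ with $k^3q^{k-2}\le\eps_1$. By Theorem \ref{thm:profile}(i), \eqref{eq:nu} and \eqref{eq:mnu}, both probabilities have the form
$$\exp\big(-\nu_k(1+O(k^3q^{k-2}+k^2/f))\big)\le e^{-\nu_k/2}.$$
As $k^3q^{k-2}\asymp k^2\nu_k/f$, their difference is $O\big(K^2f^{-1}\nu_k(1+\nu_k)e^{-\nu_k/2}\big)$. Because $\nu_{k+1}\le\frac34\nu_k$, these terms sum to $O(K^2/f)$.

Every remaining $k$ is smaller than an absolute constant $k_1$ to which the last paragraph applies. For $k=2$, the two probabilities are $0$ and at most $e^{-\nu_2}\le e^{-cf}$. If some $k\ge3$ remains, then $q\ge c$, and by monotonicity both probabilities are at most $e^{-\nu_{k_1}/2}\le e^{-cf}$.
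\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uniform}]
In (i), both $-\log\prob(\Delta_n\le k)$ and $\mu_{n,k}$ vanish for $k\ge n-1$ and are positive and finite otherwise, so we may assume that $n$ is large. Choose $k_0\ge10$ so that $k^32^{2-k}\le\eps_0$ for $k\ge k_0$. For $k<k_0$ the claim holds because $\mu_{n,k}\asymp n$ and there are at most $C^n$ dissections.

Let $k\ge k_0$. Averaging Theorem \ref{thm:profile}(i) over the profiles with $f$ faces gives
$$\Lambda(f):=-\log\prob(\Delta_n\le k\mid F_n=f)=m_k(f)\big(1+O(k^3q^{k-2}+n^{-1})\big),$$
and this is trivially true for $f=1$. If $k>3\log_2n$, then $m_k(f)$ and $k^3q^{k-2}$ are $O(1/n)$. Hence $\prob(\Delta_n>k\mid F_n=f)=m_k(f)(1+O(1/n))$, and (i) follows on taking expectations.

Now let $k_0\le k\le3\log_2n$, and set
$$f_0=\lfloor n/\sqrt2\rfloor,\qquad m=m_k(f_0),\qquad \xi=\frac{k|F_n-f_0|}{n},\qquad \eta=k^3b^{-k}+\frac1n.$$
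Then $m\asymp nkb^{-k}\asymp\mu_{n,k}$. On the event $\xi\le1$, replacing $f_0$ by $F_n$ multiplies $q$ and each of the $O(k)$ factors in \eqref{eq:m} by $1+O(\xi/k)$. On this event, therefore,
$$m_k(F_n)=m(1+O(\xi)),\qquad \Lambda(F_n)=m_k(F_n)+O(m\eta).$$
By Lemma \ref{lem:moments}(iii), $\prob(\xi>1)$ decays faster than any power of $n$, while $m\ge n^{-C}$ and both $m_k(F_n)$ and $\Lambda(F_n)$ are $O(n)$. It follows that $X=m_k(F_n)\mathbf 1_{\{\xi\le1\}}$ satisfies
$$|X-m|\le Cm\xi,\qquad \Lambda(F_n)\ge X-Cm\eta,$$
and that $\E X$ and $\E\Lambda(F_n)$ are both $\mu_{n,k}+O(m\eta)$.

Jensen's inequality gives $\prob(\Delta_n\le k)\ge e^{-\E\Lambda(F_n)}$. For the opposite bound, put $\sigma=mk/\sqrt n$, so that $\sigma^2=O(m\eta)$. Lemma \ref{lem:moments}(iii) gives $\prob(|X-\E X|\ge t\sigma)\le Ce^{-ct^2}$. The usual bound on the Laplace transform of a centered sub-Gaussian variable then yields
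$$\prob(\Delta_n\le k)\le e^{Cm\eta}\,\E e^{-X}\le\exp\big(-\E X+Cm\eta+C\sigma^2\big).$$
This proves (i).

For (ii), apply Lemma \ref{lem:bounded} and take $c_k=\alpha_k/\alpha_\infty$ and $\gamma_k=\log(\rho_k/\rho_\infty)$. Dividing (i) by $n$ and letting $n\to\infty$ gives the estimate for $\gamma_k$. In particular $\gamma_k>0$ for large $k$, and so for all $k$ by monotonicity.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:uniform}]
With $q=1/b$ we have
\begin{equation}\label{eq:nub}
\nu_k=\frac{1+\sqrt2\,k}{\log_bn}\,b^{\lambda_n-k}.
\end{equation}
Theorem \ref{thm:uniform}(i), together with monotonicity for bounded $k$, gives $-\log\prob(\Delta_n\le k)\asymp\mu_{n,k}$. This is always $O(\nu_k)$, and it is of order $\nu_k$ for $k\le2\sqrt n$. Taking $k=\lfloor\lambda_n-\Omega\rfloor$ proves (ii). For this $k$, \eqref{eq:nu} gives $\nu_k\ge c(4/3)^\Omega$, so the left tail is $O(b^{-\Omega})$. Taking $k=\lceil\lambda_n+\Omega\rceil-1$, for which $\nu_k=O(1)$, gives the right tail and proves (i).

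For $k\le3\log_2n$, Theorem \ref{thm:uniform}(i) and Lemma \ref{lem:moments}(ii) give
\begin{equation}\label{eq:second}
-\log\prob(\Delta_n\le k)=\nu_k\Big(1-\frac{k^2}{2\sqrt2\,n}+O\Big(\frac{k^2\nu_k}n+\frac kn\Big)\Big).
\end{equation}
The upper bound in (iii) now follows by the summation in the proof of Theorem \ref{thm:profile}(ii), with $n$ in place of $f$ and with $k=2$ also treated by monotonicity. For the lower bound, fix a small $a>0$ and use \eqref{eq:nu} to find $k\asymp\log n$ with $a/3<\nu_k\le a$. If $a$ is small enough and $n$ is large, \eqref{eq:second} is at most $\nu_k(1-k^2/(4n))$. Since $\prob(\Delta_n^*(1/b)\le k)\le e^{-\nu_k}$, the two distribution functions differ at $k$ by at least $ck^2/n$. The last assertion follows from \eqref{eq:nub} when $k-\lambda_n$ is bounded, and then for all $k$ by monotonicity.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:boltzmann}]
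In this proof, constants depend on $\pi$. Put $q=1-\pi_0$, and let $S_f$ be a sum of $f$ independent copies of a variable $Y$ with $\prob(Y=j-1)=\pi_j/q$ for $j\ge2$. Then $\E Y=(1-q)/q$. By \eqref{eq:count}, $\prob(F_n=f)$ is proportional to $\beta_fu_f$, where
$$\beta_f=\binom{n+f-2}{f}q^f(1-q)^{n-1},\qquad u_f=\prob(S_f=n-2).$$
Here $\beta$ is a negative binomial distribution. With $f_*=n/\E Y$, the bounds of Chernoff and Stirling give, for $t\le f_*/2$,
$$\sum_{|f-f_*|>t}\beta_f\le Ce^{-ct^2/n},\qquad \min_{|f-f_*|\le t}\beta_f\ge cn^{-1/2}e^{-Ct^2/n}.$$

Next, $S_f-f\E Y=o(f/\log f)$ in probability. Indeed, for $t=f/\log f$ the hypothesis $\E[Y\log Y]<\infty$ gives $f\prob(Y>t)\to0$, $f\E[Y;Y>t]=o(t)$ and $f\E[Y^2;Y\le t]=o(t^2)$, so Chebyshev's inequality applies after truncation at $t$. As $S_f$ is strictly increasing, it follows that the sum of $u_f$ over $|f-f_*|>\theta n/\log n$ tends to $0$ for every $\theta>0$. The renewal theorem gives $\sum_fu_f\ge c$ for admissible $n$. Hence, for fixed $\theta,\theta'>0$ and large $n$,
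$$\prob\big(|F_n-f_*|>\theta'n/\log n\big)\le C\sqrt n\,\exp\big((C\theta^2-c\theta'^2)\,n/(\log n)^2\big).$$
Taking $\theta$ small shows that $F_n/(n+F_n-2)=q+o(1/\log n)$ in probability.

Finally, if $q'=q+o(1/\log n)$, then $\dtv(\Delta_n^*(q'),\Delta_n^*(q))\to0$. This is because, by \eqref{eq:nu}, $\Delta_n^*(q)$ lies with probability close to $1$ in a window of bounded length at height $O(\log n)$, and on this window $p_k(q')/p_k(q)\to1$. Conditioning on the profile and applying Theorem \ref{thm:profile}(ii) finishes the proof.
\end{proof}

\section{Dual Trees}

In this section, we encode the dissections with a fixed profile by labelled trees and show how to condition such a tree on containing a given edge.

\begin{defn}
Take $n-1$ labelled \emph{leaves} and $f$ labelled \emph{inner nodes}. For each $d$, let $f_d$ of the inner nodes own $d-1$ \emph{slots} each, ordered from left to right. There are then $M+1$ nodes and $M$ slots. A \emph{link} $(s,x)$ places the node $x$, called its \emph{child}, in the slot $s$, and makes the owner of $s$ the parent of $x$. A \emph{forest} is a set of links with distinct slots, distinct children and no cycles or loops. Each component of a forest has one node without a parent, called its \emph{top}. A \emph{tree} is a forest with $M$ links.
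\end{defn}

The dual tree of a dissection has an inner node for each face and a leaf for each non-root side. Its top is the face containing the root side. The slots of a face are its edges other than the one leading towards the root side, so the links correspond to the non-root edges. Duality is a bijection onto the plane trees with the corresponding numbers of children \cite{CK}, and each of these has $(n-1)!\prod_df_d!$ labellings. Thus a uniformly random tree $T$ encodes a uniformly random dissection with the given profile. For any set of links $A$, we write $w(A)=\prob(A\subset T)$.

\begin{prop}\label{prop:weight}
A forest $A$ is contained in $(M-|A|)!$ trees. Hence $w(A)=1/(M)_{|A|}$, and \eqref{eq:count} holds.
\end{prop}

\begin{proof}
As in Pitman's proof of Cayley's formula \cite{Pit}, we add links one at a time. Fill the empty slots in a fixed order. When $i$ links are present there are $M+1-i$ components, and the next slot may receive the top of any component but its own. This leaves $M-i$ choices.
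\end{proof}

\begin{defn}
A \emph{corner} is a pair of consecutive slots of one node, so there are $n-2$ corners. A \emph{fan} at a corner is a forest formed by two descending paths, each ending at a leaf. One starts in the left slot of the corner and afterwards uses only last slots. The other starts in the right slot and afterwards uses only first slots. The owner of the corner is the \emph{base} of the fan. A fan whose children include $j$ inner nodes has \emph{order} $j$, and it has $j+2$ links.
\end{defn}

A tree contains exactly one fan at each corner. The next statement is a form of \cite[Proposition 3.1]{RR}.

\begin{prop}\label{prop:fans}
The fans contained in a tree correspond to the vertices $v_2,\dots,v_{n-1}$, and the links of a fan correspond to the edges at its vertex. In particular, two distinct fans in a tree share at most one link.
\end{prop}

\begin{proof}
Turn around $v_i$ from the side $v_{i-1}v_i$ to the side $v_iv_{i+1}$. We first meet edges to vertices of smaller index, and then edges to vertices of larger index. Exactly one face lies between an edge of each kind, and these two edges form a corner. In each earlier face $v_i$ has the largest index, so its two edges there are the last slot and the edge leading towards the root side. The later faces are symmetric. Every corner arises in this way from the common endpoint of its two edges. Finally, two vertices are joined by at most one edge.
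\end{proof}

A fan of order $j$ is determined by its corner, the division of $j$ between its two paths, its inner children in order, and its two leaves. The fans of order $j\le f-1$ therefore have total weight
$$W_j=(n-2)(j+1)\frac{(f-1)_j\,(n-1)_2}{(M)_{j+2}},$$
and $W_j=0$ for $j\ge f$. Since $M\ge2f$ and $M-f+1=n-1$, we have
\begin{equation}\label{eq:W}
W_j\le n(j+1)q^j,\qquad W_{j+1}\le\tfrac34W_j\qquad(j\ge1).
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:moments}(i)]
By rotation invariance and Proposition \ref{prop:fans}, each vertex has degree $j+2$ with probability $W_j/(n-2)$. This equals $(j+1)(r_j-2r_{j+1}+r_{j+2})$, where $r_j=(f-1)_j/(M)_j$ for $j<f$ and $r_j=0$ otherwise. The sum over $j\ge k-1$ telescopes to $kr_{k-1}-(k-1)r_k$, which gives \eqref{eq:m}.
\end{proof}

We now construct the rearrangement map. Run backwards, it is a resampling operation of the kind studied by Harvey and Vondr\'ak \cite{HV}.

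\begin{prop}\label{prop:switch}
Let $A'$ and $A'\cup\{(s,x)\}$ be distinct forests, and let $u$ be the top of the component of $A'$ containing the owner of $s$. There is a map $\Phi$ from the trees containing $A'$ to the trees containing $A'\cup\{(s,x)\}$ such that
\begin{enumerate}
\item $\Phi$ sends the uniform distribution to the uniform distribution,
\item every link of $t\setminus\Phi(t)$ has slot $s$, or has child $x$ or $u$,
\item every link of $\Phi(t)\setminus t$ has child $x$ or $u$, or has the form $(s',y)$, where $t$ contains $(s,y)$ and one of $(s',x)$ and $(s',u)$.
\end{enumerate}
\end{prop}

\begin{proof}
Contract each component of $A'$ to a single node, named after its top and owning its empty slots. Then $u$ owns $s$, and $x\ne u$. The \emph{position} of a node in $t$ is the slot it occupies, or the top position if it has no parent. Let $y$ occupy $s$ in $t$. We distinguish three cases.

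If $y=x$, let $\Phi(t)=t$. If neither of $x,y$ is an ancestor of the other, exchange their positions. This swaps two disjoint subtrees. In the remaining case, $u$, $x$ and $y$ lie on one descending path. Remove $u$ from this path and reinsert it directly above $x$, keeping the contents of its other slots. In other words, $y$ takes the position of $u$, $u$ takes the position of $x$, and $x$ takes the slot $s$. In all cases $\Phi(t)$ is a tree containing $(s,x)$, and (ii) and (iii) hold.

Conversely, take any tree containing $(s,x)$ and any node $y\ne u$. The map $\Phi$ does not change which of the three cases applies to $x$ and $y$, and each operation can be undone in exactly one way: by doing nothing, by exchanging $x$ and $y$, or by moving $u$ directly above $y$. So each tree containing $(s,x)$ has one preimage for each $y\ne u$. This proves (i).
\end{proof}

\section{Correlation Inequalities}

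In this section, we prove Theorem \ref{thm:profile}(i). If $k>f$, there are too few diagonals for any degree to exceed $k$, so we assume that $k\le f$. For small $\eps_0$, the hypothesis then forces $k\ge3$ and $n\ge10$.

Let $\cA$ be the set of fans of order at least $k-1$, and put
$$\mu=\sum_{A\in\cA}w(A)=(1-2/n)\,m_k(f).$$
Let $\delta=C_0k^2q^{k-2}$, where the absolute constant $C_0$ is so large that
\begin{equation}\label{eq:delta}
\sum_{j\ge k-1}(j+2)^2q^{j-1}e^{(j+2)/(10k)}\le\frac{\delta}{12}.
\end{equation}
We take $\eps_0$ so small that $\delta\le1/(10k)$, and we write $\hw(A)=e^{\delta|A|}w(A)$. The geometric decay in \eqref{eq:W} gives
\begin{equation}\label{eq:sums}
\sum_{A\in\cA}\hw(A)=O(\mu),\qquad\sum_{A\in\cA}|A|\,\hw(A)=O(k\mu).
\end{equation}

\begin{defn}
For a forest $A$, let $V(A)$ be the set of parents and children of its links. A forest $B$ \emph{touches} $A$ if some link of $B$ uses a slot used by $A$ or has its child in $V(A)$. For $\cB\subset\cA$, let $\cB^A$ be the set of members of $\cB$ that do not touch $A$. Let $\cE(\cB)$ be the event that $T$ contains no member of $\cB$, and put $Z(\cB)=\prob(\cE(\cB))$.
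\end{defn}

Our first inequality comes from the usual induction in the local lemma \cite{ES}.

\begin{prop}\label{prop:upper}
For every forest $A$ and every $\cB\subset\cA$,
$$\prob(A\subset T,\ \cE(\cB))\le\prob(A\subset T,\ \cE(\cB^A))\le\hw(A)Z(\cB).$$
Moreover, $\hw(B)\le\delta/6$ for every $B\in\cA$.
\end{prop}

\begin{proof}
Among the fans of order $j$, a proportion $2/(n-1)$ have a given leaf as a child, and at most $j/(f-1)$ have a given inner node as a child. If a fan uses a given slot, then either the slot belongs to its corner or the owner of the slot is one of its children. This accounts for a proportion at most $2/(n-2)+j/(f-1)$. All three proportions are at most $2(j+1)/f$. Since $n/f\le1/q$, \eqref{eq:W} and \eqref{eq:delta} show that the members of $\cA$ with a given child, or with a given slot, have total $\hw$-weight at most $\delta/6$. This proves the last claim. As $|V(A)|\le2|A|$, it also gives
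\begin{equation}\label{eq:load}
\sum_{B\in\cA\setminus\cA^A}\hw(B)\le\delta|A|/2.
\end{equation}

Force the links of $A$ into $T$ one at a time, using Proposition \ref{prop:switch}. Only links that touch $A$ are removed, so any member of $\cB^A$ present at the start is present at the end. Hence
$$\prob(A\subset T,\ \cE(\cB^A))\le w(A)Z(\cB^A).$$
It remains to show that $Z(\cB^A)\le e^{\delta|A|}Z(\cB)$. We use induction on $|\cB|$, for all forests $A$ at once. Pass from $\cB^A$ to $\cB$ by adding one fan at a time. By the proposition for smaller families, adding $B$ multiplies $Z$ by at least $1-\hw(B)\ge e^{-2\hw(B)}$. Now apply \eqref{eq:load}.
\end{proof}

The next two results give a nearly matching lower bound. Both use the estimate
\begin{equation}\label{eq:falling}
\frac{(f-1-a)_i}{(M-a-2)_{i+r}}\le\frac{q^i}{(n-5)^r}\qquad(a\ge0,\quad 0\le i\le f-1-a,\quad 0\le r\le3).
\end{equation}
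It holds because each of the first $i$ ratios is at most $(f-1)/(M-2)\le q$, and $M-a-2-i\ge n-3$.

\begin{prop}\label{prop:lower}
Let $A\in\cA$, and suppose that no member of $\cB\subset\cA$ touches $A$. Then
$$\prob(A\subset T,\ \cE(\cB))\ge\big(w(A)-C\delta|A|\,\hw(A)\big)Z(\cB).$$
\end{prop}

\begin{proof}
Write $g(A')=\prob(\cE(\cB)\mid A'\subset T)$. By telescoping, it suffices to prove that
\begin{equation}\label{eq:step}
g(A')-g(A'\cup\{(s,x)\})\le C\delta e^{\delta|A|}Z(\cB)
\end{equation}
for $A'\subset A$ and $(s,x)\in A\setminus A'$. Let $\Phi$ and $u$ be as in Proposition \ref{prop:switch}. The left side is at most the probability, given $A'\subset T$, that $\cE(\cB)$ occurs but $\Phi(T)$ contains some $B\in\cB$.

Neither $x$ nor $u$ is a child in $B$. By Proposition \ref{prop:switch}(iii), exactly one link $(s',y)$ of $B$ is then missing from $T$, and $T$ contains
$$G=A'\cup\big(B\setminus\{(s',y)\}\big)\cup\{(s,y),(s',z)\}$$
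for some $z\in\{x,u\}$. Let $A$ and $B$ have orders $a$ and $j$. The links listed in $G$ are distinct, because $B$ does not touch $A$. Thus $|G|=|A'|+j+3\le|A|+j+2$, and Proposition \ref{prop:upper} gives
$$\prob(G\subset T,\ \cE(\cB)\mid A'\subset T)\le\frac{e^{\delta(|A|+j+2)}}{(M-a-2)_{j+3}}\,Z(\cB).$$
The children of $B$ avoid the $a+1$ inner nodes of $V(A)$, so $\cB$ has at most $n^3(j+1)(f-1-a)_j$ members of order $j$. Each gives at most $2(j+2)$ sets $G$. Summing, and using \eqref{eq:falling} and \eqref{eq:delta}, we obtain \eqref{eq:step}.
\end{proof}

\begin{prop}\label{prop:overlap}
For $A\in\cA$, let $R(A)$ be the sum of $\hw(A\cup B)$ over all $B\in\cA\setminus\{A\}$ that touch $A$. Then $\sum_{A\in\cA}R(A)=O(\delta\mu)$.
\end{prop}

\begin{proof}
Only pairs for which $A\cup B$ is a forest contribute. By Propositions \ref{prop:weight} and \ref{prop:fans}, such a pair shares at most one link. Let $A$ and $B$ have orders $a$ and $j$.

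Suppose first that no link is shared. Then $A$ and $B$ have no common slot or child. So the base of $A$ is a child in $B$, and the other children of $B$ lie outside $V(A)$. Given $A$, there are at most $n^3j(j+1)(f-1-a)_{j-1}$ such $B$, and each has $w(A\cup B)=w(A)/(M-a-2)_{j+2}$. By \eqref{eq:falling}, \eqref{eq:delta} and \eqref{eq:sums}, these pairs contribute $O(\delta\mu)$.

Suppose now that a link $(s,x)$ is shared. The owner of $s$ is the base of $A$ or of $B$, since otherwise the link above it would be shared too. By symmetry, at the cost of a factor $2$, we may assume that it is the base of $B$. The base of $A$ is this node or one of its ancestors, so all children of $B$ other than $x$ lie outside $V(A)$. Given $A$ and the shared link, there are at most $2$ choices for the corner of $B$ and $j+1$ for the lengths of its paths. Its other children can be chosen in at most $n^2(f-1-a)_{j-1}$ ways if $x$ is an inner node, and in at most $n(f-1-a)_j$ ways if $x$ is a leaf. Also $w(A\cup B)=w(A)/(M-a-2)_{j+1}$. By \eqref{eq:falling}, \eqref{eq:delta} and \eqref{eq:sums}, these pairs contribute at most
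$$C\sum_{A\in\cA}|A|\,\hw(A)\sum_{j\ge k-1}(j+1)q^{j-1}e^{\delta(j+1)}=O(k\mu)\,O(\delta/k)=O(\delta\mu).$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:profile}(i)]
List the members of $\cA$ in any order. For $A\in\cA$, let $\cB$ be the set of earlier members and put $x_A=\prob(A\subset T\mid\cE(\cB))$. By Proposition \ref{prop:upper}, these numbers are successively well defined, $x_A\le\hw(A)\le\delta/6$, and $Z(\cA)=\prod_A(1-x_A)$. Propositions \ref{prop:lower} and \ref{prop:upper}, applied to the family $\cB^A$, give
\begin{align*}
\prob(A\subset T,\ \cE(\cB))
&\ge\prob(A\subset T,\ \cE(\cB^A))-\sum_{B\in\cB\setminus\cB^A}\prob(A\cup B\subset T,\ \cE(\cB^A))\\
&\ge\big(w(A)-C\delta|A|\,\hw(A)-R(A)\big)Z(\cB^A).
\end{align*}
Since $Z(\cB^A)\ge Z(\cB)$ and $x_A\ge0$, we conclude that
$$-C\delta|A|\,\hw(A)-R(A)\le x_A-w(A)\le\hw(A)-w(A)\le\delta|A|\,\hw(A).$$
By \eqref{eq:sums} and Proposition \ref{prop:overlap},
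\begin{equation}\label{eq:Z}
-\log Z(\cA)=(1+O(\delta))\sum_{A\in\cA}x_A=\mu\big(1+O(k\delta)\big).
\end{equation}

It remains to account for $v_n$ and $v_1$, which have no fans. Let $H$ be the set of vertices of degree greater than $k$, so that $Z(\cA)=\prob(H\subset\{v_n,v_1\})$. By rotation invariance,
$$Z(\cA)-\prob(H=\emptyset)=\prob\big(\emptyset\ne H\subset\{v_i,v_{i+1}\}\big),\qquad2\le i\le n-2.$$
At most two of these $n-3$ events occur together. If one occurs, then $T$ contains some $A\in\cA$, and every member of $\cA$ contained in $T$ shares a link with $A$. So $\cE(\cA^A)$ occurs. Proposition \ref{prop:upper} and \eqref{eq:sums} now give
$$0\le Z(\cA)-\prob(H=\emptyset)\le\frac2{n-3}\sum_{A\in\cA}\hw(A)Z(\cA)=O(\mu/n)\,Z(\cA).$$
By \eqref{eq:mnu}, $\mu/n\le\eps_0$. For small $\eps_0$ we therefore have $\log\prob(H=\emptyset)=\log Z(\cA)+O(\mu/n)$. Together with \eqref{eq:Z} and $\mu=(1-2/n)m_k(f)$, this proves the claim.
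\end{proof}

\section{Functional Equations}

We now return to the set of all dissections and give two descriptions of the numbers $D_n^k$. The first will be used for bounded $k$, and the second for large $k$.

Fix $3\le k<\infty$. For $i,j\ge1$, let $y_{i,j}(x)$ count the dissections in which $\deg v_1=i+1$, $\deg v_n=j+1$, and all other degrees are at most $k$, where an $n$-gon has weight $x^{n-2}$. We set $y_{0,0}=1$, representing a single edge, and $y_{i,0}=y_{0,i}=0$ for $i\ge1$.

\begin{prop}\label{prop:system}
For $i,j\ge1$,
\begin{equation}\label{eq:system}
y_{i,j}=x\sum_{\substack{g,h\ge0\\ g+h\le k-2}}y_{i-1,g}\,y_{h,j-1}+x\sum_{\substack{g\ge0,\ h\ge1\\ g+h\le k-1}}y_{i-1,g}\,y_{h,j}.
\end{equation}
The equations with $1\le i\le k-1$ and $1\le j\le k-2$ form a closed nonlinear system whose dependency graph is strongly connected. All coefficients of large index in its unknowns are positive. The series $\sum_nD^k_nx^{n-2}$ is a polynomial with non-negative coefficients in $x$ and these unknowns.
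\end{prop}

\begin{proof}
Let $v$ be the neighbor of $v_1$, other than $v_n$, on the face containing the root side. The part beyond the edge $v_1v$ is counted by some $y_{i-1,g}$. If the face is a triangle, the part beyond $vv_n$ is counted by some $y_{h,j-1}$, and $\deg v=g+h+2$. Otherwise, draw $vv_n$ as an auxiliary diagonal. The part beyond it is counted by some $y_{h,j}$ with $h\ge1$, and $v$ originally had degree $g+h+1$. This proves \eqref{eq:system}, and the ranges of summation show that the system is closed.

By the second sum, $y_{i,j}$ depends on $y_{1,j}$, and $y_{1,j}$ depends on every $y_{h,j}$. The equation for $y_{2,j}$ contains $xy_{1,g}y_{1,j}$ for every $1\le g\le k-2$. So the system is strongly connected and nonlinear. For positivity, draw $i-1$ diagonals at $v_1$ and $j-1$ at $v_n$, with distinct other ends, in a large polygon.

Finally, $\sum_nD_n^kx^{n-2}=\sum_{1\le i,j\le k-1}y_{i,j}$. For $i\le k-2$, reflection gives $y_{i,k-1}=y_{k-1,i}$, which is one of the unknowns. In the equation for $y_{k-1,k-1}$, only terms with $g\ge1$ and hence $h\le k-2$ are non-zero. So that series is also a polynomial of the required kind.
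\end{proof}

For large $k$ we use inclusion--exclusion. A \emph{marked dissection} is a dissection in which some of the vertices of degree greater than $k$ are marked. Its \emph{sign} is $(-1)^r$, where $r$ is the number of marks. The signs of all marked dissections of an $n$-gon sum to $D^k_n$. An edge is \emph{open} if neither end is marked, and \emph{closed} otherwise. A \emph{block} is a marked dissection with no open diagonal.

Let $P(x,s)$ be the signed generating function of the blocks with an open root side and at least one mark. Let $Q(x,s)$ be that of the blocks with a closed root side. In both, $x$ counts closed non-root sides and $s$ counts open non-root sides. Note that $x^2$ divides $P$.

\begin{prop}\label{prop:blocks}
The following statements hold:
\begin{enumerate}
\item there is a power series $S=x+O(x^2)$ such that
$$S=x+\frac{S^2}{1-S}+P(x,S),\qquad\sum_{n\ge3}D_n^kx^{n-1}=S-x+Q(x,S),$$
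\item for large $k$, the absolute values of the terms of $P$ and $Q$ at $(x,s)=(1,1/3)$ have sum $O((2/3)^k)$.
\end{enumerate}
\end{prop}

\begin{proof}
Cutting a marked dissection along its open diagonals splits it into blocks, and does not change the degree of any marked vertex. Let $S-x$ be the signed generating function, by non-root sides, of the marked dissections with an open root side. Consider the block containing the root side. Each of its open non-root sides is either a side of the polygon or has such a marked dissection glued to it, and so contributes a factor $S$. A block without marks is a single face. This proves (i).

For (ii), drop the degree condition on the marked vertices. Give each mark the weight $\eta$, each open non-root side the weight $1/3$, and each edge a factor $3/2$ for each marked end. A marked vertex $v$ then contributes $\eta(3/2)^{\deg v}$, which is at least $1$ if $\eta=(2/3)^k$ and $\deg v>k$. It suffices to show that the total weight of all blocks is finite for some $\eta=\eta_0>0$, since the blocks with at least one mark then have weight $O(\eta)$ for $\eta\le\eta_0$.

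Let $g,h\in\{0,1\}$ record the marks at the two ends of an edge. Put $Y_{00}=1/3$. For $(g,h)\ne(0,0)$, let $Y_{gh}$ be the total weight of such an edge together with the part of a block beyond it, omitting the factors $\eta$ of its ends. Decomposing at the face beyond the edge, we see that these three numbers form the least non-negative solution of
\begin{equation}\label{eq:majorant}
Y_{gh}=(3/2)^{g+h}(1+U_{gh}),\qquad U=\sum_{r\ge1}Y(JY)^r,\qquad J=\begin{pmatrix}1&0\\0&\eta\end{pmatrix}.
\end{equation}
At $\eta=0$ we have $U_{gh}=\frac32Y_{g0}Y_{0h}$. The values $Y_{01}=Y_{10}=8$ and $Y_{11}=220$ then make the right sides equal to $7.5$ and $218.25$, and $JY$ has spectral radius $1/3$. By continuity, these values still exceed the right sides, and $U$ is still finite, at some $\eta_0>0$. Iterating \eqref{eq:majorant} from zero shows that they bound the least solution. The total weight of all blocks is $\sum_{g,h}(3\eta_0/2)^{g+h}U_{gh}$, which is therefore finite.
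\end{proof}

\section{Asymptotic Expansions}

In this section, we extract the coefficient estimates that were assumed in Section 2. We begin with the case of large $k$.

\begin{prop}\label{prop:saddle}
The conclusion of Lemma \ref{lem:bounded} holds uniformly for $k_2\le k\le\infty$, where $k_2$ is an absolute constant.
\end{prop}

\begin{proof}
Put $\eta=(2/3)^k$, with $\eta=0$ for $k=\infty$, and
$$X_0(s)=s-\frac{s^2}{1-s}=\frac{s(1-2s)}{1-s}.$$
For $|s|<1/3$ we have $|X_0(s)|\le1/2$. By Proposition \ref{prop:blocks}(ii) and Rouch\'e's theorem, for large $k$ the equation $x+P(x,s)=X_0(s)$ has a unique solution $x=X(s)$ in the unit disc. The function $X$ is analytic, and real for real $s$. Since $P/x=O(\eta)$, it satisfies $X=X_0(1+O(\eta))$. By Proposition \ref{prop:blocks}(i), $S$ is the inverse of $X$ near $0$, and $\sum_nD_n^kx^{n-1}=L(S(x))$, where
$$L(s)=s-X(s)+Q(X(s),s)=s-X_0(s)+O(\eta).$$
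The only zero of $X$ is at the origin, so Lagrange inversion gives
\begin{equation}\label{eq:lagrange}
D_n^k=\frac1{2\pi(n-1)}\int_{-\pi}^{\pi}re^{it}\,L'(re^{it})\,X(re^{it})^{1-n}\,dt,\qquad0<r<1/3.
\end{equation}

The derivative $X_0'(s)=2-(1-s)^{-2}$ vanishes at $r_0=1-1/\sqrt2<1/3$, and $X_0''(r_0)<0$. By Cauchy's estimates, $X'$ has a real zero $r=r_0+O(\eta)$, and $L'(r)=1+O(\eta)$. The series $s/X_0(s)=(1-s)/(1-2s)$ has positive coefficients. Hence $\log|X_0(r_0e^{it})|$ has a unique minimum on $[-\pi,\pi]$, at $t=0$, and this minimum is non-degenerate. The function $\log|X(re^{it})|$ is even and differs from it by $O(\eta)$ in the $C^2$ norm. For large $k$, therefore,
$$|X(re^{it})|\ge X(r)e^{ct^2},\qquad|t|\le\pi.$$

Now apply Laplace's method to \eqref{eq:lagrange}. With $\beta=-r^2X''(r)/X(r)>0$, it gives
$$D_n^k=\frac{rL'(r)X(r)}{\sqrt{2\pi\beta}}\,n^{-3/2}X(r)^{-n}\big(1+O(n^{-1})\big).$$
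The error is uniform in $k$, because $\beta$ is bounded below and each derivative of $L$ and $\log X$ is bounded near $r_0$ uniformly in $k$. The leading constant differs by $O(\eta)$ from its value at $k=\infty$.
\end{proof}

For the remaining $k$ we use the Drmota--Lalley--Woods theorem (see \cite[Theorem VII.6]{FS} and \cite[Section 2.2.5]{D}) in the following form. Let $\mathbf y=x\Psi(\mathbf y)$ be a nonlinear polynomial system with non-negative coefficients and a strongly connected dependency graph. Suppose that, in each component of its power series solution, all coefficients of large index are positive. Then the components have a common radius of convergence $\rho\in(0,\infty)$, and $\rho$ is their only singularity on $|x|=\rho$. Near $\rho$, each is an analytic function of $\sqrt{1-x/\rho}$ with a negative linear coefficient.

\begin{proof}[Proof of Lemma \ref{lem:bounded}]
By Proposition \ref{prop:saddle}, only finitely many $k$ remain. For each of them, Proposition \ref{prop:system} shows that the theorem above applies and that $\sum_nD_n^kx^{n-2}$ has a singularity of the same form. Singularity analysis \cite[Chapter VI]{FS} gives the stated expansion.
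\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:moments}(ii) and (iii)]
Put $N=n-2$ and $\phi(t)=(1+t)/(1-t)$. By \cite[Propositions 4.1 and 4.2]{RR}, the number of dissections of an $n$-gon with $\deg v_1=j+1$ is $[x^N]\tau(x)^j$, where $\tau=x\phi(\tau)$. By Lagrange inversion this equals $a_{n,j}/N$, which gives the exact formula in (ii).

Let $S_N$ be a sum of $N$ independent variables with probability generating function $\phi(t/b)/\phi(1/b)$. These variables have span $1$, mean $1$, variance $\sqrt2$ and exponential tails. As a function of $j$, the number $a_{n,j}$ is proportional to $2jb^{-j-1}g_j$, where
$$g_j=(2\sqrt2\,\pi N)^{1/2}\,\prob(S_N=N-j).$$
The local Edgeworth expansion \cite[Chapter VII]{Pet} states that, for a constant $\kappa$ and uniformly in $j$,
$$g_j=e^{-z^2/2}\Big(1+\kappa\,\frac{z^3-3z}{\sqrt N}\Big)+O(N^{-1}),\qquad z=\frac{j}{2^{1/4}\sqrt N}.$$
Hence $g_j=O(1)$, and $g_j\asymp1$ for $j\le2\sqrt n$ and large $n$. Moreover, for all $j\ge1$,
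$$g_j=1-\frac{j^2}{2\sqrt2\,n}+O\Big(\frac jn+\frac{j^4}{n^2}\Big).$$
The weights $2jb^{-j-1}$ decay geometrically, and their sum over $j\ge k$ is $p_k$, with $p_1=1$. Summing over $j\ge k$ and over $j\ge1$ proves the estimates in (ii).

For (iii), summing \eqref{eq:count} over profiles shows that there are $\frac{(n+f-2)!}{(n-1)!\,f!}\binom{n-3}{f-1}$ dissections with $f$ faces. Thus
$$\frac{\prob(F_n=f+1)}{\prob(F_n=f)}=\frac{(n+f-1)(n-2-f)}{f(f+1)}.$$
This ratio is multiplied by at most $e^{-1/n}$ when $f$ increases by $1$, and it crosses $1$ at a mode $f_1=n/\sqrt2+O(1)$. For $f\ge f_1$ and integers $t\ge0$, it follows that
$$\prob(F_n=f+t)\le e^{-t(t-1)/(2n)}\,\prob(F_n=f).$$
Summing over $f\ge f_1$ bounds the right tail, and the same argument bounds the left tail.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BPS} N. Bernasconi, K. Panagiotou and A. Steger. On properties of random dissections and triangulations. \emph{Combinatorica} 30 (2010), 627--654.

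\bibitem{BHJ} G. Berzunza Ojeda, C. Holmgren and S. Janson. Large fringe trees for random trees with given vertex degrees. arXiv:2604.06012, 2026.

\bibitem{CK} N. Curien and I. Kortchemski. Random non-crossing plane configurations: a conditioned Galton--Watson tree approach. \emph{Random Structures Algorithms} 45 (2014), 236--260.

\bibitem{DFHNS} L. Devroye, P. Flajolet, F. Hurtado, M. Noy and W. Steiger. Properties of random triangulations and trees. \emph{Discrete Comput. Geom.} 22 (1999), 105--117.

\bibitem{D} M. Drmota. \emph{Random Trees}. Springer, 2009.

\bibitem{ES} P. Erd\H os and J. Spencer. Lopsided Lov\'asz local lemma and Latin transversals. \emph{Discrete Appl. Math.} 30 (1991), 151--154.

\bibitem{FS} P. Flajolet and R. Sedgewick. \emph{Analytic Combinatorics}. Cambridge University Press, 2009.

\bibitem{GW} Z. Gao and N. C. Wormald. The distribution of the maximum vertex degree in random planar maps. \emph{J. Combin. Theory Ser. A} 89 (2000), 201--230.

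\bibitem{GJ} I. P. Goulden and D. M. Jackson. An inversion theorem for cluster decompositions of sequences with distinguished subsequences. \emph{J. London Math. Soc.} (2) 20 (1979), 567--576.

\bibitem{HV} N. J. A. Harvey and J. Vondr\'ak. An algorithmic proof of the Lov\'asz local lemma via resampling oracles. \emph{SIAM J. Comput.} 49 (2020), 394--428.

\bibitem{HSW} C. Heuberger, S. J. Selkirk and S. Wagner. The distribution of the maximum protection number in simply generated trees. arXiv:2305.09427, 2023.

\bibitem{K} I. Kortchemski. Random stable laminations of the disk. \emph{Ann. Probab.} 42 (2014), 725--759.

\bibitem{LMS} L. Lu, A. Mohr and L. Sz\'ekely. Quest for negative dependency graphs. In \emph{Recent Advances in Harmonic Analysis and Applications}, Springer, 2013.

\bibitem{LS} L. Lu and L. Sz\'ekely. A new asymptotic enumeration technique: the Lov\'asz local lemma. arXiv:0905.3983, 2009.

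\bibitem{Pet} V. V. Petrov. \emph{Sums of Independent Random Variables}. Springer, 1975.

\bibitem{Pit} J. Pitman. Coalescent random forests. \emph{J. Combin. Theory Ser. A} 85 (1999), 165--193.

\bibitem{RR} K. Rivera-Lopez and D. Rizzolo. A concentration inequality for the maximum vertex degree in random dissections. arXiv:2204.01687, 2022.

\end{thebibliography}

\end{document}
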